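\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,top=3.5cm,right=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak X}
\newcommand{\F}{\mathbf F}
\newcommand{\hF}{\widehat{\mathbf F}}
\newcommand{\T}{\mathrm T}
\newcommand{\hT}{\widehat{\mathrm T}}
\newcommand{\hV}{\widehat V}
\newcommand{\e}{\mathfrak e}
\newcommand{\nv}{\mathfrak n}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\bul}{\bullet}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Divisible chains and tropical Hodge classes]{Divisible chains and the Hodge conjecture for rationally triangulable tropical varieties}
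\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amini and Piquerez showed that, on a rationally triangulable smooth projective tropical variety, every rational $(p,p)$-class killed by the monodromy is the class of a tropical cycle. We deduce their theorem by linear algebra from Poincar\'e duality, which is already needed to define the class of a cycle. The cycle is obtained by correcting a cellular chain once at each vertex of a triangulation. The argument needs no Steenbrink complex, Chow ring, Lefschetz theorem or unimodular triangulation, and it does not use projectivity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

\subsection{The Hodge conjecture for tropical varieties}
The purpose of this note is to give a short proof of the following result.

\begin{thm}[Amini--Piquerez {\cite[Theorem 1.1]{AP-cs}}]\label{thm:main}
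Let $\X$ be a rationally triangulable smooth projective tropical variety. An element of $H^{p,p}(\X,\Q)$ is the class of a tropical cycle of codimension $p$ with rational weights if and only if it is killed by the monodromy $N\colon H^{p,p}(\X,\Q)\to H^{p-1,p+1}(\X,\Q)$.
\end{thm}

The definitions are in Sections~\ref{sec:prelim} and~\ref{sec:mw}. As in \cite{AP-cs}, the cycle we produce is the closure of a Minkowski weight on a given triangulation of the open part of $\X$. We obtain slightly more: the triangulation need not be unimodular, and $\X$ need not be projective.

The question goes back to a test for the classical Hodge conjecture proposed by Kontsevich, see \cite{Zha}. Mikhalkin and Zharkov \cite{MZ} observed that the monodromy kills classes of cycles. In codimension one the converse is due to Jell, Rau and Shaw \cite{JRS}, who need no rationality assumption.

\subsection{Construction of the cycle attached to a Hodge class}
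Put $k=\dim\X-p$. The Poincar\'e dual of a class $\alpha\in H^{p,p}(\X,\Q)$ is represented by a closed $k$-chain whose coefficients are $k$-vectors. To get a tropical cycle, we must make the coefficient of each face tangent to that face.

Place the triangulation at height one and take the fan over it. The condition $N\alpha=0$ says that the class lifts to a closed $k$-chain whose coefficients are $(k+1)$-vectors of this fan. The cone over a $k$-face has $k+1$ rays, and a $(k+1)$-vector is tangent to the cone exactly when it is divisible by each of them. So tangency can be imposed \emph{one ray at a time}. For rays at height zero there is no obstruction. For the ray through a vertex, the obstruction lies in a homology group of the star fan of that vertex. This group vanishes, by the same ray-by-ray argument and Poincar\'e duality. When all the vertices have been treated, the chain is a Minkowski weight.

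\subsection{Relation to earlier work}
The proof in \cite{AP-cs}, the only one we know of, rests on the tropical Hodge theory of \cite{AP-tht}. It chooses a unimodular triangulation, compares tropical cohomology with a Steenbrink complex made of the Chow rings of the star fans, and derives a Clemens--Schmid sequence from the hard Lefschetz property of $N$. It then follows the comparison isomorphism step by step to identify the class of the resulting cycle. Mikami \cite{Mik} recently simplified the construction of the Steenbrink spectral sequence by means of a semistable reduction of $\X$. We use none of these steps. The two other theorems of \cite{AP-cs}, the Clemens--Schmid sequence itself and the equality of numerical and homological equivalence, are not treated here.

Several of our ingredients have antecedents. The cone over a tropical variety is used in \cite{IKMZ,Mik}. The monodromy is described as a connecting homomorphism in \cite[Section 3]{JRS} for $H^{1,q}$. In general this is Mikami's description by a Gauss--Manin connection, which he obtains through the spectral sequence; we check it directly on chains. Divisibility of coefficients by the directions at infinity appears in \cite[Section 2.2]{MZ}. When $S$ contains all rays, our complex $K(\Sigma,S)$ is dual to the cubical complex of \cite{AP-fy}, and resembles the skeletal complexes of rigidity theory \cite{TW}. In that case Proposition~\ref{prop:local} is the vanishing contained in \cite[Theorem 1.3]{AP-fy}, and Lemma~\ref{lem:infinity} is a variant of \cite[Theorem 1.7]{AP-fy}. Our contribution is to let $S$ vary. One short exact sequence (Lemma~\ref{lem:ray}) then gives both the local vanishing and the global theorem.

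Apart from standard facts on polyhedral complexes and their cellular chains, the only result we use without proof is the Poincar\'e duality of \cite{JSS,JRS}, recalled in Theorem~\ref{thm:PD}.

\subsection{Plan of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:mw} fix the definitions. Section~\ref{sec:local} contains the exact sequence and the local vanishing. Section~\ref{sec:monodromy} interprets the condition $N\alpha=0$, and Section~\ref{sec:proof} concludes.

\section{Background on tropical varieties}\label{sec:prelim}

Coefficients are rational unless we say otherwise.

\subsection{Triangulations and star fans}
A tropical variety is \emph{smooth} if it is locally modeled on products of supports of Bergman fans of matroids with powers of $\R\cup\{\infty\}$. Let $Y$ be a finite polyhedral complex of pure dimension $d$ in $\R^n$ with smooth support. Suppose that its faces contain no line and are defined over $\Q$, and that their recession cones form a unimodular fan $Y_\infty$. Let $\X$ be the closure of $Y$ in the tropical toric variety of $Y_\infty$, a compact smooth tropical variety. The varieties of Theorem~\ref{thm:main} are by definition those of this form with $Y_\infty$ quasi-projective \cite[Section 2]{AP-cs}. We will not need this last condition.

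Put $V=\Q^n$ and $\hV=V\oplus\Q$, and let $t\colon\hV\to\Q$ be the last coordinate. The closed cones over the faces of $Y\times\{1\}$, together with the cones of $Y_\infty\times\{0\}$, form a rational fan $\Delta$. Every fan has a simplicial subdivision with the same rays \cite[Section 11.1]{CLS}. Such a subdivision of $\Delta$ changes neither $Y_\infty$ nor $\X$. So we assume that $\Delta$ is simplicial, that is, that $Y$ is a triangulation.

The rays of $\Delta$ are of two kinds. A vertex $v$ of $Y$ gives the ray generated by $\e_v=(v,1)$, and a ray $r$ of $Y_\infty$ has a primitive generator $\e_r\in V$. We identify a cone $\sigma$ with its set of rays and write $\spn\sigma$ for the $\Q$-span of their generators. The faces of $Y$ are then the cones $\sigma=\sigma_{\mathrm f}\sqcup\sigma_\infty$ whose set of vertices $\sigma_{\mathrm f}$ is non-empty. A face of dimension $q$ has $q+1$ elements.

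The \emph{star fan} $\Sigma^\delta$ of a face $\delta$ of $Y$ consists of the images of the cones $\sigma\supseteq\delta$ modulo $\spn\delta$. It is simplicial of dimension $d-\dim\delta$, and we label the rays of the image of $\sigma$ by the elements of $\sigma\setminus\delta$. The star fan of a ray $r$ of $\Sigma^\delta$ is $\Sigma^{\delta\cup r}$.

\subsection{Tropical homology and cohomology}
The closure in $\X$ of a face $\sigma$ is $\conv(\sigma_{\mathrm f})\times[0,\infty]^{\sigma_\infty}$. For $\tau\subseteq\sigma_\infty$, let $\sigma^\tau$ be the part of this closure where the coordinates indexed by $\tau$ are infinite. The $\sigma^\tau$ are the cells of a regular cell decomposition of $\X$. We write $\sigma$ for $\sigma^\varnothing$. Put $\hT\sigma^\tau=\spn\sigma/\spn\tau$. The tangent space $\T\sigma^\tau\subseteq V/\spn\tau$ is the kernel of $t$ on $\hT\sigma^\tau$. Define
\[
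\F_j(\sigma^\tau)=\sum_{\eta\supseteq\sigma}\ext^j\,\T\eta^\tau,
\qquad
\hF_j(\sigma^\tau)=\sum_{\eta\supseteq\sigma}\ext^j\,\hT\eta^\tau,
\]
the sums being taken in $\ext^j(\hV/\spn\tau)$. Inclusions and projections map the space attached to a cell to those attached to its faces. We get cellular chain complexes $C_\bul(\X,\F_j)$ and $C_\bul(\X,\hF_j)$. Tropical homology \cite{IKMZ} is $H_{j,q}(\X)=H_q(\X,\F_j)$. Tropical cohomology is its dual $H^{j,q}(\X)=H^q(\X,\F^j)$, where $\F^j$ is the dual of $\F_j$.

For any such coefficient system one can also compute with the barycentric subdivision, cf.\ \cite[Section 2.2]{MZ}. Its simplices are the flags of cells $[c_0<\dots<c_q]$, and a flag takes its coefficients in the space attached to $c_q$. As the barycenter of a cell $c$ we take any rational point $x_c$ of its interior.

\subsection{Poincar\'e duality}
On a smooth tropical variety, compact or not, the cap product with the fundamental class identifies tropical cohomology with tropical Borel--Moore homology. We need two cases.

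\begin{thm}[{\cite[Theorem 2]{JSS}, \cite[Section 5]{JRS}}]\label{thm:PD}\leavevmode
\begin{enumerate}
\item The map $\PD=\cdot\cap[\X]\colon H^{j,q}(\X)\to H_{d-j,d-q}(\X)$ is an isomorphism. Equivalently, the pairing $\langle\alpha\cup\beta,[\X]\rangle=\pm\langle\beta,\PD\alpha\rangle$ is perfect.
\item For every face $\delta$ of $Y$ and every $j$, the cellular complex $\bigoplus_{\sigma\supseteq\delta}\F_j(\sigma)$, graded by $\dim\sigma$, has homology only in degree $d$.
\end{enumerate}
\end{thm}

Part (2) is duality for the tangent cone of $Y$ along $\delta$, which is the support of a Bergman fan. Indeed, the complex computes the Borel--Moore homology of this cone, and a fan has no tropical cohomology in positive degree.

\subsection{Monodromy}
The \emph{eigenwave} $\phi\colon H_{j,q}(\X)\to H_{j+1,q-1}(\X)$ of \cite{MZ} is given, up to a sign convention, by
\begin{equation}\label{eq:wave}
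\phi\bigl(u\otimes[c_0<\dots<c_q]\bigr)=\bigl((x_{c_q}-x_{c_{q-1}})\wedge u\bigr)\otimes[c_0<\dots<c_{q-1}],
\end{equation}
where $x_{c_q}$ and $u$ are first projected to the stratum of $c_{q-1}$. With real coefficients the same formula applies to any stratified singular simplex, its vertices replacing the barycenters \cite[Section 2.4]{JRS}. The \emph{monodromy} $N\colon H^{j+1,q-1}(\X)\to H^{j,q}(\X)$ is the transpose of $\phi$. This is the intrinsic form of the operator of \cite{AP-cs}, see Section 5.1 there.

\section{Minkowski weights and cycle classes}\label{sec:mw}

For an oriented $k$-dimensional polyhedron $\sigma$ with rational slopes, let $\nv_\sigma$ be the positive generator of the top exterior power of its tangent lattice. A \emph{tropical $k$-cycle} $Z$ in $\X$ is a complex of such polyhedra, possibly at infinity, with rational weights $w$ satisfying the balancing condition. The chain $\sum w(\sigma)\,\nv_\sigma\otimes\sigma$ defines its fundamental class $[Z]\in H_{k,k}(\X)$. The class of $Z$ is $\cl(Z)=\PD^{-1}[Z]$.

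\begin{lemma}[\cite{MZ}]\label{lem:easy}
Every tropical cycle $Z$ satisfies $\phi[Z]=0$.
\end{lemma}

\begin{proof}
We may use real coefficients. Cut each polyhedron $\sigma$ of $Z$ into stratified simplices. Formula~\eqref{eq:wave} multiplies $\nv_\sigma$ by one more vector tangent to $\sigma$, possibly after a projection, and this gives zero.
\end{proof}

Now let $w$ be any $\Q$-valued function on the $k$-faces of $Y$, and put
\[ z_w=\sum_\sigma w(\sigma)\,\nv_\sigma\otimes\sigma\in C_k(\X,\F_k). \]
The boundary $\partial z_w$ has no component at infinity, since $\nv_\sigma$ vanishes modulo $\e_r$ for $r\in\sigma_\infty$. Its coefficient on a $(k-1)$-face $\gamma$ of $Y$ is $\pm\nv_\gamma\wedge\sum_{\sigma\supset\gamma}w(\sigma)\,\e_{\sigma/\gamma}$, where $\e_{\sigma/\gamma}$ is the primitive vector of $\sigma$ modulo $\T\gamma$. So $\partial z_w=0$ if and only if $w$ is balanced, that is, a \emph{Minkowski weight}. In this case the closures of the weighted faces form a tropical cycle whose fundamental class is $[z_w]$.

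\section{Divisible chains in the local case}\label{sec:local}

Fix an integer $j\geq0$. Let $\Sigma$ be a rational simplicial fan, with a generator $\e_r$ on each ray $r$, and let $S$ be a set of rays of $\Sigma$. Define
\[
K_q(\Sigma,S)=\bigoplus_{\substack{\sigma\in\Sigma\\ \#\sigma=q}}
\Bigl\{\,u\in\sum_{\eta\supseteq\sigma}\ext^j\spn\eta \Bigm| \e_r\wedge u=0\ \text{ for all } r\in\sigma\cap S\,\Bigr\}.
\]
The condition $\e_r\wedge u=0$ means that $u$ is divisible by $\e_r$, or equivalently that $u$ vanishes modulo $\e_r$. These spaces form a complex under the cellular boundary
\[ \partial(u\otimes\sigma)=\sum_{i=1}^q(-1)^{i-1}\,u\otimes(\sigma\setminus r_i),\qquad \sigma=\{r_1<\dots<r_q\}. \]
The order on the rays only serves to orient the cones, so we may change it freely.

\begin{lemma}[Adding one ray]\label{lem:ray}
Let $v\notin S$ be a ray of $\Sigma$, let $\Sigma^v$ be its star fan, and let $S^v$ be the set of rays of $\Sigma^v$ labeled by elements of $S$. There is an exact sequence of complexes
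\[ 0\longrightarrow K_\bul(\Sigma,S\cup v)\longrightarrow K_\bul(\Sigma,S)\xrightarrow{\ \pi\ }K_{\bul-1}(\Sigma^v,S^v)\longrightarrow0. \]
\end{lemma}

\begin{proof}
Order the rays with $v$ last, and denote reduction modulo $\e_v$ by a bar. Put $\pi(u\otimes\sigma)=\bar u\otimes(\sigma\setminus v)$ if $v\in\sigma$, and $\pi(u\otimes\sigma)=0$ otherwise. This is a chain map, and its kernel is $K_\bul(\Sigma,S\cup v)$ by definition.

For surjectivity, fix $\sigma\ni v$. Choose a linear form $\ell$ with $\ell(\e_v)=1$ and $\ell(\e_r)=0$ for $r\in\sigma\setminus v$. The section $s(\bar y)=y-\ell(y)\e_v$ maps $\spn\eta/\spn v$ into $\spn\eta$ for every $\eta\supseteq\sigma$, and maps $\bar\e_r$ to $\e_r$ for every $r\in\sigma\setminus v$. Hence $\ext^js$ lifts the summand indexed by $\sigma\setminus v$ to the summand indexed by $\sigma$.
\end{proof}

\begin{prop}[Local vanishing]\label{prop:local}
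For every face $\delta$ of $Y$ and every set $S$ of rays of $\Sigma^\delta$, we have $H_q\bigl(K(\Sigma^\delta,S)\bigr)=0$ for $q<j$.
\end{prop}

\begin{proof}
We use induction on $\#S$, for all $\delta$ at once.

Suppose $S=\varnothing$, and choose a complement $W$ of $\T\delta$ in $V$. For $\eta\supseteq\delta$ we have $\T\eta=\T\delta\oplus(\T\eta\cap W)$ and $\T\eta\cap W\simeq\spn\eta/\spn\delta$. Thus, for $\sigma\supseteq\delta$ and compatibly with inclusions,
\[ \F_j(\sigma)=\bigoplus_{i\geq0}\Bigl(\ext^i\,\T\delta\otimes\sum_{\eta\supseteq\sigma}\ext^{j-i}(\T\eta\cap W)\Bigr). \]
The terms with $i=0$ show that $K(\Sigma^\delta,\varnothing)$, shifted by $\dim\delta$, is a direct summand of the complex of Theorem~\ref{thm:PD}(2). So its homology is concentrated in degree $m=d-\dim\delta$. This proves the claim if $j\leq m$. If $j>m$, the complex is zero.

For the inductive step, let $v\notin S$ be a ray of $\Sigma^\delta$. Lemma~\ref{lem:ray} gives an exact sequence
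\[ H_q\bigl(K(\Sigma^{\delta\cup v},S^v)\bigr)\longrightarrow H_q\bigl(K(\Sigma^\delta,S\cup v)\bigr)\longrightarrow H_q\bigl(K(\Sigma^\delta,S)\bigr). \]
As $\#S^v\leq\#S$, both outer terms vanish for $q<j$.
\end{proof}

\section{Monodromy as a connecting homomorphism}\label{sec:monodromy}

Let $\iota$ denote contraction by the linear form $t$.

\begin{lemma}\label{lem:connecting}
For every $j$, the sequence of coefficient systems
\begin{equation}\label{eq:ses}
0\longrightarrow\F_{j+1}\longrightarrow\hF_{j+1}\xrightarrow{\ \iota\ }\F_j\longrightarrow0
\end{equation}
is exact, and its connecting homomorphism is $\pm\phi$.
\end{lemma}

\begin{proof}
For a cell $c=\sigma^\tau$, put $\hat x_c=(x_c,1)\in\hT c$. Then $\hT\eta^\tau=\T\eta^\tau\oplus\Q\hat x_c$ for every $\eta\supseteq\sigma$, so
\[ \hF_{j+1}(c)=\F_{j+1}(c)\oplus\bigl(\hat x_c\wedge\F_j(c)\bigr). \]
The map $\iota$ kills the first summand and sends $\hat x_c\wedge u$ to $u$. This proves exactness.

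On barycentric chains, $\iota$ has the section $s$ which multiplies the coefficient of $[c_0<\dots<c_q]$ on the left by $\hat x_{c_q}$. In $\partial s-s\partial$, the terms in which $c_q$ is kept cancel. By \eqref{eq:wave}, what remains is $(-1)^q\phi$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $\alpha\in H^{p,p}(\X)$. Then $N\alpha=0$ if and only if $\phi(\PD\alpha)=0$.
\end{lemma}

\begin{proof}
The dual of \eqref{eq:ses} is
\[ 0\longrightarrow\F^j\xrightarrow{\ t\wedge\cdot\ }\hF^{j+1}\longrightarrow\F^{j+1}\longrightarrow0, \]
with connecting homomorphism $\pm N$. Here $\hF^\bul(\sigma^\tau)$ is the algebra of exterior forms modulo those vanishing on every $\hT\eta^\tau$ with $\eta\supseteq\sigma$, and the restriction $\hF^\bul\to\F^\bul$ is multiplicative. Let $a,b$ be barycentric cocycles representing classes $\alpha,\beta$, and lift them to cochains $\hat a,\hat b$ with values in $\hF^\bul$. Then $\mathrm d\hat a=t\wedge a'$ and $\mathrm d\hat b=t\wedge b'$, where $a'$ and $b'$ represent $\pm N\alpha$ and $\pm N\beta$. The Leibniz rule gives $\mathrm d(\hat a\cup\hat b)=t\wedge(a'\cup b\pm a\cup b')$, so
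\[ N(\alpha\cup\beta)=\pm N\alpha\cup\beta\pm\alpha\cup N\beta. \]
Take $\beta\in H^{d-p+1,d-p-1}(\X)$. Then $\alpha\cup\beta=0$, because $\F^{d+1}=0$. Therefore
\[ \langle N\alpha\cup\beta,[\X]\rangle=\pm\langle N\beta,\PD\alpha\rangle=\pm\langle\beta,\phi(\PD\alpha)\rangle. \]
Since $\beta$ is arbitrary, the lemma follows from Theorem~\ref{thm:PD}(1).
\end{proof}

\section{From Hodge classes to cycles: proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $k=d-p$. We apply Section~\ref{sec:local} to the fan $\Delta$, with $j=k+1$. For a set $S$ of rays of $\Delta$, let $K(Y,S)$ be the quotient of $K(\Delta,S)$ by the subcomplex indexed by the cones of $Y_\infty$. Explicitly,
\[
K_{q+1}(Y,S)=\bigoplus_{\substack{\sigma\in Y\\ \dim\sigma=q}}\bigl\{\,u\in\hF_{k+1}(\sigma)\bigm|\e_r\wedge u=0\ \text{ for all } r\in\sigma\cap S\,\bigr\}.
\]
Let $\e_\sigma$ be the ordered exterior product of the $\e_r$ for $r\in\sigma$. We orient a face $\sigma$ of $Y$ by the non-zero tangent multivector $\iota\e_\sigma$. The incidence signs between faces of $Y$ are then those of Section~\ref{sec:local}.

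\subsection{The rays at infinity}
Let $R$ be the set of rays of $Y_\infty$. In a chain of $K(Y,R)$, the coefficient of $\sigma$ maps to zero on each facet at infinity $\sigma^{\{r\}}$, $r\in\sigma_\infty$. So $K_{\bul+1}(Y,R)$ is a subcomplex of $C_\bul(\X,\hF_{k+1})$.

\begin{lemma}\label{lem:infinity}
The inclusion $K_{\bul+1}(Y,R)\subseteq C_\bul(\X,\hF_{k+1})$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter both complexes by giving the cell $\sigma^\tau$ the level $\#\sigma$. It suffices to compare the graded pieces, which split according to $\sigma$. On the right, $\sigma$ contributes the complex $\bigoplus_{\tau\subseteq\sigma_\infty}\hF_{k+1}(\sigma^\tau)$, whose differential enlarges $\tau$.

Choose a complement $W$ of $\spn{\sigma_\infty}$ in $\hV$, and put $G=\sum_{\eta\supseteq\sigma}\ext^\bul(\spn\eta\cap W)$. Since $\spn\eta=\spn{\sigma_\infty}\oplus(\spn\eta\cap W)$, we have $\hF_\bul(\sigma^\tau)\simeq G\otimes\ext^\bul\spn{\sigma_\infty\setminus\tau}$. So the contribution of $\sigma$ is the part of exterior degree $k+1$ in
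\[ G\otimes\bigotimes_{r\in\sigma_\infty}\bigl(\Q\oplus\Q\e_r\longrightarrow\Q\bigr), \]
where each arrow is the projection with kernel $\Q\e_r$. The homology of this tensor product sits at $\tau=\varnothing$ and consists of the elements divisible by every $\e_r$, $r\in\sigma_\infty$. This is the contribution of $\sigma$ on the left.
\end{proof}

\subsection{The vertices}
Let $A$ be the set of all rays of $\Delta$.

\begin{prop}\label{prop:global}
The map $H_{k+1}\bigl(K(Y,A)\bigr)\to H_{k+1}\bigl(K(Y,R)\bigr)$ is surjective.
\end{prop}

\begin{proof}
Let $S$ be a set of rays of $\Delta$, let $v\notin S$ be a vertex of $Y$, and apply Lemma~\ref{lem:ray} to $\Delta$. The cones of $Y_\infty$ do not contain $v$, so they span the same subcomplex in the first two terms of the sequence. Dividing by this subcomplex and taking homology, we get an exact sequence
\[ H_{k+1}\bigl(K(Y,S\cup v)\bigr)\longrightarrow H_{k+1}\bigl(K(Y,S)\bigr)\longrightarrow H_k\bigl(K(\Sigma^v,S^v)\bigr). \]
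The last group is zero by Proposition~\ref{prop:local}, since $k<j$. Start from $S=R$ and add the vertices one by one.
\end{proof}

\subsection{End of the proof}
By Lemmas~\ref{lem:easy} and~\ref{lem:dual}, the class of a tropical cycle is killed by $N$.

Conversely, let $\alpha\in H^{p,p}(\X)$ with $N\alpha=0$. By Lemmas~\ref{lem:dual} and~\ref{lem:connecting}, $\PD\alpha$ is the image under $\iota$ of a class in $H_k(\X,\hF_{k+1})$. By Lemma~\ref{lem:infinity} and Proposition~\ref{prop:global}, this class is represented by a closed chain $\hat z\in K_{k+1}(Y,A)$. The coefficient of $\hat z$ on a $k$-face $\sigma$ is a $(k+1)$-vector divisible by the $k+1$ independent vectors $\e_r$, $r\in\sigma$. It is therefore a rational multiple of $\e_\sigma$, and its image under $\iota$ is $w(\sigma)\nv_\sigma$ for some $w(\sigma)\in\Q$.

Thus $z_w=\iota\hat z$ is a closed chain representing $\PD\alpha$. By Section~\ref{sec:mw}, $w$ is a Minkowski weight on $Y$, and the associated tropical cycle has class $\alpha$. \qed

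\begin{remark}
Smoothness was used only through Theorem~\ref{thm:PD}. Rationality of $Y$ was used to triangulate it by faces of rational slope and to define $\hF$ over $\Q$. The argument therefore does not settle the conjecture for varieties that are not rationally triangulable \cite[Conjecture 1.2]{AP-cs}.
\end{remark}

\end{document}
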